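\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage{amssymb}

\newtheorem{proposition}{Proposition}[section]
\newtheorem{definition}{Definition}[section]
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]

\def\e{\varepsilon}
\def\Z{\mathcal{Z}}
\def\W{\mathcal{W}}
\def\EE{{\mathbb E}}
\def\PP{{\mathbb P}}
\def\RR{{\mathbb R}}
\def\NN{{\mathbb N}}
\def\ZZ{{\mathbb Z}}
\def\An{\mathrm{An}}
\renewcommand{\phi}{\varphi}

\begin{document}
\title{Return Time Statistics via Arbitrary Inducing}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We remove the first return assumption from the inducing theorem of Bruin,
Saussol, Troubetzkoy and Vaienti. Let $T$ be ergodic, countable-to-one and
not invertible. If any induced map with integrable inducing time has
exponential return time statistics on a set of positive measure, then $T$
has exponential, and even Poisson, statistics almost everywhere. For
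orbit-coherent induced maps every limit law transfers, in both directions.
No mixing or Markov property is assumed; the shrinking sets only have to
satisfy a density theorem and be mapped to one another by $T$. This covers
i) cylinders, ii) intervals and iii) discs for rational maps of positive
measure-theoretic entropy. Three examples show that the statements are sharp.
\end{abstract}
\maketitle

\section{Introduction}\label{intro}

Inducing is one of the standard ways of finding the distribution of return
times to small sets. Let $T$ be an ergodic measure preserving transformation
of a probability space $(X,\mu)$, let
$\tau_U(x)=\min\{j\ge1:T^jx\in U\}$, and write $\mu_U$ for the normalized
restriction of $\mu$ to $U$. A sequence of sets with $0<\mu(U_n)\to0$ has
{\it return time statistics} $f$ if
\begin{equation}\label{rts}
\mu_{U_n}\big(\tau_{U_n}>t/\mu(U_n)\big)\to f(t)
\end{equation}
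at every continuity point $t>0$ of the non-increasing function $f$. The
statistics is {\it exponential} if $f(t)=e^{-t}$. To compute $f$, one
replaces $T$ by a better behaved map $F(x)=T^{R(x)}(x)$ of a subset $Y$. This
raises two questions:
\begin{enumerate}
\item For which inducing times $R$ does $T$ inherit the statistics of $F$?
\item What does $F$ tell us about points outside $Y$?
\end{enumerate}

When $R$ is the first return time to $Y$, the first question was answered by
Bruin, Saussol, Troubetzkoy and Vaienti~\cite[Theorem 2.1]{BSTV}, for balls
around almost every point of $Y$. Haydn, Winterberg and
Zweim\"uller~\cite{HWZ} extended this to arbitrary small subsets of $Y$ and
proved the converse. Versions for successive visits are
in~\cite{FFTV,Zw2}, and certain sets outside $Y$ are treated
in~\cite{Zw1,BF}. These results concern first return maps, whereas the
induced maps with good expansion and distortion are very often not first
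returns. Two approaches have been used to get around this.

The first is due to Bruin and Vaienti~\cite{BV} and Bruin and
Todd~\cite{BT}, and is specific to smooth interval maps. Around almost every
point one takes a sequence of first extendible return maps on shrinking
domains. The Hofbauer tower shows that they are closer and closer to first
returns. If all of them have the same continuous statistics, then so does
$T$~\cite[Theorem 2]{BT}.

The second approach gives up the transfer principle. One assumes that $F$ is
the base of a Young tower with a sufficiently small tail, and proves the
Poisson law for $T$ from decay of correlations; see~\cite{CC,HW,PS}.

In this paper we prove the transfer principle for general induced maps with
integrable inducing time. If $T$ is not invertible, exponential statistics
passes from {\it any} such map to $T$ (Theorem~\ref{main}). If $F$ is
orbit-coherent in the sense of Pinheiro~\cite{Pi}, then {\it every} law
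passes from $F$ to $T$ and back (Theorem~\ref{coh}). In both cases it is
enough to know the statistics of $F$ on a set of positive measure, and the
conclusion holds almost everywhere in $X$, which answers the second question.
The price is a mild assumption, not needed for first returns: $T$ is
countable-to-one, and it maps the shrinking sets at $z$ to the shrinking sets
at $Tz$.

The proof in~\cite{BSTV} is a change of clock. This cannot work here, since
the $F$-orbit misses a positive proportion of the visits. Instead we show that,
for non-invertible maps, exponential statistics is equivalent to a law of
large numbers for the number of visits. That law is additive, so it survives
the projection from the tower over $F$. Our starting point is an idea of
Downarowicz and Lacroix~\cite{DL}: the symbols adjacent to the successive
occurrences of a long word are nearly independent. We combine it with the
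classical fact that strong thinning produces Poisson processes with random
intensity~\cite{Ka}.

The abstract theorems are in Section~\ref{abstract}. They are applied to
cylinders, intervals and Riemannian balls in Section~\ref{targets}, and to
conformal maps in Section~\ref{conformal}. Section~\ref{examples} shows that
Theorem~\ref{main} fails for invertible maps, even of positive entropy, that
it has no converse, and that laws other than the exponential need not be
preserved. One point is left open. For non-conformal maps we need the
statistics of $F$ for the balls of countably many metrics, and we do not know
whether one metric suffices.

\section{Statistics via arbitrary inducing: two abstract theorems}\label{abstract}

Throughout, $(X,\mu)$ is a standard probability space without atoms and $T$ is
ergodic and measure preserving. We assume that $T$ is injective on each
element of a countable measurable partition $\Z$. Let
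$\Z_k=\bigvee_{i<k}T^{-i}\Z$, and let $Z_k(x)$ be the element containing $x$.
For $Z\in\Z_k$ define $p_Z$ by
\[
\mu(Z\cap T^{-k}B)=\int_Bp_Z\,d\mu,
\qquad\text{and put}\qquad g_k(x)=p_{Z_k(x)}(T^kx).
\]
Thus $g_k(x)$ is the weight of $x$ among the preimages of $T^kx$. Almost
everywhere $0<g_1\le1$ and $g_k=\prod_{i<k}g_1\circ T^i$. The map $T$ is
invertible (mod $0$) if and only if $g_1=1$ a.e. Otherwise $g_k\to0$ a.e., by
ergodicity. If a property holds a.e., then for a.e.~$y$ it holds at all
images of $y$ and at all preimages of positive weight. We use this without
further comment.

Two sequences of sets are {\it equivalent}, $U_n\sim U_n'$, if
$\mu(U_n\triangle U_n')=o(\mu(U_n))$.

\begin{definition}[Target system]
A target system assigns to a.e.~$z$ a non-empty collection of sequences
$(U_n)$ with $0<\mu(U_n)\to0$, the {\em targets at $z$}, such that:
\begin{itemize}
\item[(T1)] for every bounded measurable $\phi$, for a.e.~$z$ and every target
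at $z$, $\int|\phi-\phi(z)|\,d\mu_{U_n}\to0$;
\item[(T2)] for a.e.~$z$, the targets at $z$ are, up to equivalence, exactly
the sequences $Z_1(z)\cap T^{-1}V_n$, where $(V_n)$ is a target at $Tz$.
\end{itemize}
\end{definition}

We fix a target system. By (T1) and (T2), for a.e.~$z$ the targets $(U_n)$ at
$z$ and $(V_n)$ at $T^kz$ correspond through
\begin{equation}\label{branch}
U_n\sim Z_k(z)\cap T^{-k}V_n,\qquad \mu(U_n)/\mu(V_n)\to g_k(z).
\end{equation}
We say that $T$ has statistics $f$ {\it at $z$} if~\eqref{rts} holds for every
target at $z$, and {\it on} a measurable set if this is so at each of its
points. By Haydn, Lacroix and Vaienti~\cite{HLV}, \eqref{rts} is equivalent to
\begin{equation}\label{hts}
\mu\big(\tau_{U_n}>t/\mu(U_n)\big)\to\psi(t):=1-\int_0^tf(s)\,ds
\qquad\text{for all }t>0.
\end{equation}
In particular equivalent sequences have the same statistics. Let $\Pi$ be a
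Poisson process of rate one and $\Lambda\ge0$ an independent random variable.
The visits to $(U_n)$ are {\it mixed Poisson with intensity $\Lambda$} if,
under $\mu$, the finite dimensional distributions of
\[
s\mapsto\#\{1\le j\le s/\mu(U_n):T^jx\in U_n\}
\]
converge to those of $s\mapsto\Pi(s\Lambda)$. Then~\eqref{hts} holds with
$\psi(t)=\EE e^{-t\Lambda}$. If $\Lambda=1$, the visits are {\it Poisson}.

\begin{definition}[Induced map]
An induced map is a map $F=T^R:Y\to Y$, where $Y\subset X$ and
$R:Y\to\{1,2,\dots\}$ are measurable, together with an ergodic $F$-invariant
probability measure $\nu\ll\mu$ such that $\int R\,d\nu<\infty$. It is
{\em orbit-coherent} if, outside a $\nu$-null set, any two points whose
forward $T$-orbits meet also have forward $F$-orbits that meet.
\end{definition}

The statistics of $F$ at $z$ is defined by~\eqref{rts} for the same targets,
with $(F,\nu)$ in place of $(T,\mu)$. Our main results are the following.

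\begin{theorem}\label{main}
Suppose that $T$ is not invertible and that some induced map has exponential
return time statistics on a set of positive $\nu$-measure. Then at
$\mu$-a.e.~$z\in X$ the map $T$ has exponential return time statistics, and
the visits to every target at $z$ are Poisson.

More generally, if the induced map has statistics $f$ on a set of positive
$\nu$-measure, then for $\mu$-a.e.~$z$, every target $(U_n)$ at $z$ and every
$t>0$, all limit points of $\mu(\tau_{U_n}>t/\mu(U_n))$ lie in
$[e^{-t},\psi(t)]$.
\end{theorem}

\begin{theorem}\label{coh}
Let $F$ be an orbit-coherent induced map; $T$ may be invertible or not. For
every $f$ the following are equivalent:
\begin{itemize}
\item[(a)] $F$ has return time statistics $f$ on a set of positive $\nu$-measure;
\item[(b)] $F$ has return time statistics $f$ at $\nu$-a.e.~point;
\item[(c)] $T$ has return time statistics $f$ at $\mu$-a.e.~point of $X$.
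\end{itemize}
\end{theorem}

\underline{Remark:} By~\cite[Section 2]{Pi}, $F$ is orbit-coherent as soon as
$R(T^jx)\le R(x)-j$ whenever $0<j<R(x)$ and $T^jx\in Y$. This holds for first
returns, for first hyperbolic times and for the first extendible returns
of~\cite{BT}. Already for $F=T$, Theorem~\ref{coh} says that a limit law valid
on a set of positive measure is valid almost everywhere. The simplest induced
map which is not orbit-coherent is $T^2$, when it is ergodic.

\subsection{Thinning along backward orbits}
Let $(x_j)_{j\in\ZZ}$ be the stationary process with marginal $\mu$ such that
$Tx_{j+1}=x_j$. This is the natural extension of $T$ run backwards. Note that
$x_j$ determines $x_i$ for all $i\le j$, and that
$\PP(x_{j+k}\in Z\mid x_j)=p_Z(x_j)$ for $Z\in\Z_k$. For a set $V$, an interval
$I$ and $K>0$ put
\[
N_V I=\#\{j:x_j\in V,\ j\mu(V)\in I\},
\]
\[
A_V(K)=\frac{N_V(0,K]}{K},\qquad A'_V(K)=\frac{N_V(-K,0]}{K}.
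\]
Then $\EE N_VI=|I|+O(\mu(V))$, and $N_V$ is stationary up to rounding errors
which vanish as $\mu(V)\to0$. We write $\|\xi\|=\EE\min(1,|\xi|)$ and
\[
\Phi_V(K,t)=\EE e^{-tA_V(K)},\qquad D_V(K)=\|A_V(K)-A'_V(K)\|.
\]

\begin{lemma}\label{marks}
For a.e.~$y$, every $k\ge1$ and every target $(V_n)$ at $y$ the following
holds. Let $\sigma_1<\sigma_2<\cdots$ be the positive $j$ with $x_j\in V_n$. On
an extension of the probability space there are independent random elements
$M_1,M_2,\dots$ of $\Z_k$ (depending on $n$), independent of $x_0$ and with
$\PP(M_i=Z)=p_Z(y)$, such that for every $K$
\[
\PP\big(Z_k(x_{\sigma_i+k})=M_i\text{ for all }i\le N_{V_n}(0,K]\big)\to1
\quad\text{as }n\to\infty.
\]
\end{lemma}

\begin{proof}
Let $d(x)=\sum_Z(p_Z(y)-p_Z(x))^+$ be the total variation distance between the
weights at $x$ and at $y$. By (T1) and dominated convergence,
$\int d\,d\mu_{V_n}\to0$. Since $T$ is aperiodic, $X$ is covered mod $0$ by
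countably many sets $B$ with $B\cap T^{-i}B=\emptyset$ for $0<i<k$. If $y\in B$,
then $\mu(V_n\cap T^{-i}V_n)\le2\mu(V_n\setminus B)$. So (T1) also gives
$\mu_{V_n}(\tau_{V_n}<k)\to0$.

Let $\sigma'_1=\sigma_1$, and let $\sigma'_{i+1}$ be the first
$j\ge\sigma'_i+k$ with $x_j\in V_n$. These are stopping times. Given the
process up to time $\sigma_i'$, the element $Z_k(x_{\sigma'_i+k})$ has law
$(p_Z(x_{\sigma'_i}))_Z$, and it is known by time $\sigma'_{i+1}$. Using a
fresh auxiliary random variable for each $i$, couple it with an $M_i$ whose
conditional law is $(p_Z(y))_Z$, so that they differ with conditional
probability $d(x_{\sigma'_i})$. The $M_i$ have the required independence. The
event in the lemma fails with probability at most
$K\mu_{V_n}(\tau_{V_n}<k)+K\int d\,d\mu_{V_n}$.
\end{proof}

Let $(U_n)$ and $(V_n)$ be as in~\eqref{branch} and let $p=g_k(z)$. The
indicators $\eta_i$ of $\{M_i=Z_k(z)\}$ are independent with mean $p$, they are
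independent of $x_0$, and for every $K$
\begin{equation}\label{thin}
\PP\Big(N_{U_n}(0,pK]=\sum_{i\le N_{V_n}(0,K]}\eta_i\Big)\to1.
\end{equation}
We have $\PP(N_{V_n}(0,K]>aK)\le1/a$, and Doob's inequality bounds the mean of
$\max_{N\le aK}|\sum_{i\le N}\eta_i-pN|$ by $2\sqrt{aKp}$. With $a=(pK)^{1/3}$
this yields
\begin{equation}\label{lln}
\limsup_n\|A_{U_n}(pK)-A_{V_n}(K)\|\le3(pK)^{-1/3}.
\end{equation}

For a quantity $Q_V(K)$ and a constant $c$ we write $Q\preceq c$ if for every
$\e>0$ there is a measurable function $K_0:X\to(0,\infty)$, called a
{\it threshold}, such that
\[
\limsup_nQ_{V_n}(K)\le c+\e
\]
for a.e.~$y$, every target $(V_n)$ at $y$ and every $K\ge K_0(y)$. We write
$Q\approx c$ if $|Q-c|\preceq0$. It is important that the threshold does not
depend on the target.

\begin{proposition}\label{up}
If $T$ is not invertible and has statistics $f$ on a set $G$ of positive
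measure, then $\Phi(\cdot,t)\approx\psi(t)$ for every $t>0$.
\end{proposition}

\begin{proof}
The $M_i$ need not be independent of the number of visits. We overcome this by
using many branches at once. Fix $t>0$, $\e\in(0,1)$ and an integer
$m\ge\e^{-4}$. Call a number $p=(1+\e)^{-j}$ {\it good} for $y$ if, for some
$k$, there are distinct points $z_1,\dots,z_m\in G\cap T^{-k}y$ whose weights
$p_i=g_k(z_i)$ lie in $[p,(1+\e)p)$. Then $p\le1/m\le\e$.

Almost every $y$ has arbitrarily small good numbers. Indeed, by Egorov's
theorem we may assume that $\gamma_k=\sup_Gg_k\to0$. The total weight of
$G\cap T^{-k}y$ is $\PP(x_k\in G\mid x_0=y)$. By the ergodic theorem its
Ces\`aro means tend to $\mu(G)$, so it exceeds $\mu(G)/2$ for infinitely many
$k$. If each range $[p,(1+\e)p)$ contained fewer than $m$ of the weights, their
sum would be at most $4m\gamma_k/\e$, which tends to $0$.

Let $p$ be good for $y$, let $(V_n)$ be a target at $y$, and take the $M_i$
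from Lemma~\ref{marks}. For integers $N\ge0$ put
\[
H(N)=\frac1m\#\big\{i\le m:Z_k(z_i)\notin\{M_1,\dots,M_N\}\big\}.
\]
Its mean is $\frac1m\sum_i(1-p_i)^N$, which is within $3\e$ of $e^{-pN}$. The
$m$ events counted are negatively correlated, because
$1-p_i-p_j\le(1-p_i)(1-p_j)$. So the standard deviation of $H(N)$ is at most
$m^{-1/2}\le\e^2$. Both $H(N)$ and $e^{-pN}$ are non-increasing in $N$, the
latter with steps at most $\e$. Comparing them at $O(1/\e)$ values of $N$,
between which $e^{-pN}$ varies by $O(\e)$, we get
\[
\EE\sup_N|H(N)-e^{-pN}|=O(\e)
\]
with an absolute constant. We may therefore insert the random value
$N=N_{V_n}(0,t/p]$. On one side, $\EE e^{-pN}=\Phi_{V_n}(t/p,t)$. On the other,
$U^i_n=Z_k(z_i)\cap T^{-k}V_n$ is equivalent to a target at $z_i\in G$, so
Lemma~\ref{marks} and~\eqref{hts} give
\[
\EE H(N)=\frac1m\sum_i\mu\Big(\tau_{U_n^i}>\frac{t}{p\mu(V_n)}\Big)+o(1)
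\longrightarrow\frac1m\sum_i\psi(tp_i/p).
\]
As $\psi$ is $1$-Lipschitz, for every good $p$
\begin{equation}\label{good}
\limsup_n|\Phi_{V_n}(t/p,t)-\psi(t)|\le t\e+O(\e).
\end{equation}

For $K'\ge K$, cut $(0,K']$ into intervals of length $K$ and a remainder. By
convexity,
\[
\Phi_{V_n}(K',t)\le\Phi_{V_n}(K,t)+K/K'+o(1).
\]
Let $p_0(y)$ be the largest good number, a measurable function of $y$, and let
$K\ge t/(\e p_0(y))$. Choose a good $p$ with $t/p\ge K/\e$. Then
\[
\Phi_{V_n}(t/p,t)-\e-o(1)\le\Phi_{V_n}(K,t)\le\Phi_{V_n}(t/p_0(y),t)+\e+o(1),
\]
and~\eqref{good} finishes the proof.
\end{proof}

\begin{lemma}\label{flat}
If $\Phi(\cdot,1)\approx c$ for some constant $c$, then $D\approx0$.
\end{lemma}

\begin{proof}
Write $A=A_{V_n}(K)$ and $A'=A'_{V_n}(K)$. By stationarity,
\[
\EE\big(e^{-A/2}-e^{-A'/2}\big)^2=2\Phi_{V_n}(K,1)-2\Phi_{V_n}(2K,1)+o(1).
\]
Outside an event of probability $2/a+o(1)$ we have $A,A'\le a$, and then
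$|A-A'|\le2e^{a/2}|e^{-A/2}-e^{-A'/2}|$. Choose first $a$ and then the threshold.
\end{proof}

\begin{proposition}\label{down}
Suppose that $T$ is not invertible, that $D\approx0$ and that
$\Phi(\cdot,t)\preceq\psi(t)$ for all $t>0$. Then for a.e.~$z$, any subsequence
of a target at $z$ has a further subsequence along which the visits are mixed
Poisson, with an intensity satisfying
\[
e^{-t}\le\EE e^{-t\Lambda}\le\psi(t).
\]
If $\Phi(\cdot,t)\approx\psi(t)$ for all $t>0$, then
$\EE e^{-t\Lambda}=\psi(t)$, so that $T$ has statistics $f$ at a.e.~point.
\end{proposition}

\begin{proof}
For $q\in\NN$ let $K_q$ be a common threshold, with $\e=1/q$, for $D$ and for
$\Phi(\cdot,t)$ with $t$ among the first $q$ positive rationals. For a.e.~$z$
we have $g_k(z)\to0$, while $K_q(T^kz)$ is bounded along a subsequence of $k$.
So there is $k$ for which $p=g_k(z)$ satisfies $p\le1/q$ and
$pK_q(T^kz)\le1/q$. Given a target $(U_n)$ at $z$, take the corresponding
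target at $T^kz$. Now let $q=q(n)\to\infty$ sufficiently slowly. We obtain
numbers $p_n\to0$ and sets $V_n$ with $\mu(V_n)\to0$ such that, for all
positive rationals $s$ and $t$,
\begin{itemize}
\item[(i)] \eqref{thin} holds with $p=p_n$ and $K=s/p_n$;
\item[(ii)] $D_{V_n}(s/p_n)\to0$;
\item[(iii)] $\limsup_n\Phi_{V_n}(1/p_n,t)\le\psi(t)$, and the limit exists and
equals $\psi(t)$ under the stronger hypothesis.
\end{itemize}

Put $\Lambda_n=A'_{V_n}(1/p_n)$. This is a function of $x_0$, and hence it is
{\it independent} of the $\eta_i$ in~\eqref{thin}. Since $\EE\Lambda_n\to1$, any
subsequence has a further subsequence along which $\Lambda_n$ converges in law
to some $\Lambda$ with $\EE\Lambda\le1$. Jensen's inequality and (iii) give
the assertions on $\EE e^{-t\Lambda}$.

Let $s=a/b$ be rational, and cut $(-1/p_n,s/p_n]$ into $a+b$ intervals of equal
length. By (ii) and stationarity, the values of $p_nN_{V_n}$ on adjacent
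intervals differ by $o(1)$ in probability. Therefore
\[
p_nN_{V_n}(0,s/p_n]-s\Lambda_n\to0\quad\text{in probability.}
\]
The process $\Pi_n(u)=\sum_{i\le u/p_n}\eta_i$ converges in law to $\Pi$. It is
independent of $\Lambda_n$, so it jumps within distance $\delta$ of
$s\Lambda_n$ with probability at most $2\delta+p_n$. By (i), it follows that
$N_{U_n}(0,s]=\Pi_n(s\Lambda_n)$ with probability tending to one. Thus
$N_{U_n}(0,s]$ converges to $\Pi(s\Lambda)$, jointly for finitely many rational
$s$. The formula for $\EE N_{U_n}I$ extends this to real $s$. Finally,
$(Tx,\dots,T^Lx)$ has the law of $(x_L,\dots,x_1)$, and the increments of the
limit process have a law invariant under time reversal.
\end{proof}

\subsection{Passing to the tower}
Let $\Delta=\{(x,\ell):x\in Y,\ 0\le\ell<R(x)\}$ be the usual tower over $F$.
The map $S$ sends $(x,\ell)$ to $(x,\ell+1)$ if $\ell+1<R(x)$, and to $(Fx,0)$
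otherwise. It preserves the ergodic probability measure $\bar\mu$ given by
$\nu/\int R\,d\nu$ on each level. The projection $\pi(x,\ell)=T^\ell x$
satisfies $\pi S=T\pi$. The measure $\pi_*\bar\mu$ is invariant and absolutely
continuous with respect to $\mu$, so it equals $\mu$. We decompose it into
densities, as is done for the Hofbauer tower in~\cite{BT}.

Partition $\Delta$ into the {\it sheets} $C=(Z\cap\{R=q\})\times\{\ell\}$,
where $Z\in\Z_q$ and $0\le\ell<q$. Both $S$ and $\pi$ are injective on each
sheet, and $\pi C$ lies in one element of $\Z$. Let $\rho_C$ be the density of
$\pi_*(\bar\mu|_C)$, so that $\sum_C\rho_C=1$. For $\bar z\in C$ put
$\rho(\bar z)=\rho_C(\pi\bar z)$; this is positive a.e. Write
$U^C=C\cap\pi^{-1}U$. We declare the targets at $\bar z\in C$ to be the
sequences $(U_n^C)$, where $(U_n)$ is a target at $z=\pi\bar z$ (finitely many
terms may be discarded).

\begin{lemma}\label{tower}
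This is a target system for $S$, and the weights $\bar g_k$ of $S$ satisfy
\begin{equation}\label{weights}
\bar g_k(\bar z)\,\rho(S^k\bar z)=g_k(z)\,\rho(\bar z)\quad\text{a.e.}
\end{equation}
The map $S$ is invertible if and only if $T$ is. For $\nu$-a.e.~$z$, $F$ has
statistics $f$ at $z$ if and only if $S$ has statistics $f$ at $(z,0)$.
\end{lemma}

\begin{proof}
By (T1), $\bar\mu(U_n^C)/\mu(U_n)\to\rho(\bar z)>0$. Property (T1) for a
function $\phi$ on $\Delta$ then follows from (T1) for the functions
$\phi\circ(\pi|_C)^{-1}$, extended by zero. If $U_n\sim Z_1(z)\cap T^{-1}V_n$ and
$S\bar z\in C'$, then
\[
U_n^C\sim C\cap S^{-1}\pi^{-1}V_n\sim C\cap S^{-1}V_n^{C'},
\]
where the second equivalence is (T1) for the indicator of $S^{-1}C'$. This
proves (T2). Iterating and comparing measures gives~\eqref{weights}.

If $T$ is not invertible, then $g_k\to0$, while $\rho(S^k\bar z)$ is bounded
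below along a subsequence. So $\bar g_k\not\equiv1$. If $T$ is invertible,
then~\eqref{weights} gives $\rho\le\rho\circ S$. By invariance of $\bar\mu$
there is equality, and $\bar g_1=1$.

Finally, $F$ is the first return map of $S$ to $Y\times\{0\}$. By~\cite{HWZ},
in an ergodic probability preserving system, a sequence of subsets of a fixed
set with measures tending to $0$ has return time statistics $f$ for the
original map if and only if it has statistics $f$ for the first return map to
that set. For $(z,0)\in C$ we have $(U_n\cap Y)\times\{0\}\sim U_n^C$, by (T1)
for the indicator of $\pi C$.
\end{proof}

We use the notation of the previous subsection for $S$ as well, writing
$\bar\Phi$ and $\bar D$, and we realize $(x_j)$ as the projection of the
backward process of $S$. Let $y$ be typical, $(V_n)$ a target at $y$, and
$\rho_C=\rho_C(y)$. Every sheet with $\rho_C>0$ contains a typical point above
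$y$, at which $(V_n^C)$ is a target. By Scheff\'e's lemma
$\sum_C|\bar\mu(V_n^C)/\mu(V_n)-\rho_C|\to0$. Sorting the visits to $V_n$ by
sheets, we obtain
\begin{equation}\label{sum}
A_{V_n}(K)=\sum_{C:\,\rho_C>0}\rho_C\,A_{V_n^C}(\rho_CK)+o(1)\quad\text{in }L^1,
\end{equation}
and the same holds for $A'$.

\begin{proof}[Proof of Theorem~\ref{main}]
By Lemma~\ref{tower}, $S$ is not invertible and has statistics $f$ on a set of
positive measure. Proposition~\ref{up} and Lemma~\ref{flat} give
$\bar\Phi(\cdot,t)\approx\psi(t)$ and $\bar D\approx0$.

Given $\e>0$, choose measurably in $y$ a finite number $q$ of sheets of total
weight at least $1-\e$. The others contribute at most $\e+o(1)$ in $L^1$
to~\eqref{sum}. Take $K$ so large that, for each chosen sheet, $\rho_CK$
exceeds the thresholds for $\e/q$ at the point of $C$ above $y$. Then the
triangle inequality in~\eqref{sum} shows that $D\approx0$, and convexity of
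$a\mapsto e^{-ta}$ shows that $\Phi(\cdot,t)\preceq\psi(t)$.
Proposition~\ref{down} now gives the second assertion. If $f(t)=e^{-t}$, then
$\psi(t)=e^{-t}$, and every intensity $\Lambda$ that occurs equals $1$. This is
the first assertion.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{coh}]
Let $\bar y\in C$ and $\bar y'\in C'$ be typical points above the same $y$. By
orbit-coherence, $S^k\bar y=S^{k'}\bar y'$ for some $k,k'$. Then
$T^ky=T^{k'}y$, and aperiodicity forces $k=k'$.

Suppose first that $T$ is invertible. Then so is $S$, hence $\bar y=\bar y'$,
and $\pi$ is an isomorphism which identifies the targets up to equivalence.
Moreover, the targets at $z$ are equivalent to the full preimages of the
targets at $Tz$. So having statistics $f$ is an invariant property, and the
theorem follows from ergodicity and Lemma~\ref{tower}.

Now suppose that $T$ is not invertible. The targets $(V_n^C)$ and $(V_n^{C'})$
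correspond, as in~\eqref{branch}, to one and the same target at $S^k\bar y$.
By~\eqref{weights}, $\rho_C/\bar g_k(\bar y)=\rho_{C'}/\bar g_k(\bar y')$.
Applying~\eqref{lln} twice, we find
\[
\limsup_n\big\|A_{V_n^C}(\rho_CK)-A_{V_n^{C'}}(\rho_{C'}K)\big\|
\le3(\rho_CK)^{-1/3}+3(\rho_{C'}K)^{-1/3}.
\]
Together with~\eqref{sum}, this bounds
$\limsup_n\|A_{V_n}(K)-A_{V_n^C}(\rho_CK)\|$ by a quantity which depends only
on $K$, $C$ and the weights of the sheets at $y$, and which tends to $0$ as
$K\to\infty$. Hence
\[
\Phi(\cdot,t)\approx\psi(t)\iff\bar\Phi(\cdot,t)\approx\psi(t).
\]
By Proposition~\ref{up}, Lemma~\ref{flat} and Proposition~\ref{down}, the left
side for all $t$ is equivalent to (c). By the same results for $S$ and
Lemma~\ref{tower}, the right side for all $t$ is equivalent to (a) and to (b).
\end{proof}

\section{Cylinders, intervals and balls}\label{targets}

We now check that the usual shrinking sets form target systems.

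\subsection{Cylinders}
For a one-sided shift on a countable alphabet, take as targets at $z$ the
cylinders $[z_0\dots z_{k_n}]$ with $k_n\to\infty$. For a two-sided shift take
$[z_{-k_n}\dots z_{k_n+c}]$ with $c\in\ZZ$ fixed; for $c=0$ these are the balls
of the usual metric. In both cases (T1) is the martingale convergence theorem
and (T2) is immediate. If the partition into letters has finite entropy, the
one-sided shift has entropy $-\int\log g_1\,d\mu$. So Theorem~\ref{main}
applies to every such process of positive entropy.

\subsection{Interval maps}
The following observation will be used three times. Suppose that $T$ is a local
homeomorphism on an open set of full measure, and choose $\Z$ subordinate to
open sets on which $T$ is injective. Suppose that the targets shrink to their
points and satisfy (T1). Then $Z_1(z)\cap T^{-1}(TU_n)=Z_1(z)\cap U_n\sim U_n$.
Hence (T2) holds provided that
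\begin{equation}\label{cov}
T\text{ maps the targets at $z$ onto those at $Tz$, up to equivalence.}
\end{equation}

Let $T$ be an interval map which is continuous and strictly monotone on each
of countably many open intervals of full total measure. Take as targets at $z$
all sequences of intervals around $z$ with lengths tending to $0$. On the line
the density theorem holds for uncentered intervals and any measure,
and~\eqref{cov} is clear. So Theorems~\ref{main} and~\ref{coh} apply, with no
smoothness assumption. In particular, for these targets a single first
extendible return map can replace the sequences of maps used in~\cite{BT}.

\begin{theorem}
Let $T$ be such an interval map. Suppose that some induced map $F$ is a Rychlik
map in the sense of~\cite[Definition 3.1]{BSTV}, and that $\nu$ is mixing and
absolutely continuous with respect to its conformal measure $m$. Then at
$\mu$-a.e.~point, $T$ has exponential return time statistics and Poisson visits
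for all shrinking intervals.
\end{theorem}

\begin{proof}
Theorem 3.2 of~\cite{BSTV} gives exponential statistics for $F$ around balls.
The estimate in its proof is stated for arbitrary intervals. It gives the
exponential law whenever $\nu(U_n)\to0$, the ratio $m(U_n)/\nu(U_n)$ is
bounded, and the shortest return time of $U_n$ tends to infinity. These
conditions hold for all targets at a $\nu$-typical point.

Let $g$ be the weight function of $F$, so that $\sup g<1$, and let $h=d\nu/dm$.
The preimage weights of $(F,\nu)$ are $(h/h\circ F^k)\prod_{i<k}g\circ F^i$,
and they tend to $0$ along a subsequence. So $F$, and therefore $S$ and $T$,
are not invertible. Apply Theorem~\ref{main}.
\end{proof}

\subsection{Balls on a manifold}
\begin{theorem}
Let $X$ be a smooth manifold and $T$ a $C^\infty$ local diffeomorphism on an
open set of full measure. Then Theorems~\ref{main} and~\ref{coh} hold for
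balls, in the following sense. If the hypothesis holds for the balls of every
smooth Riemannian metric, at almost every point of a fixed set of positive
measure (of $X$, in case {\rm(c)}), then the conclusion holds for the balls of
every smooth Riemannian metric.
\end{theorem}

\begin{proof}
Fix a metric, with balls $B(z,r)$. Consider the local diffeomorphisms
$\phi=(T^b|_{O'})^{-1}\circ T^a|_O$, where $a,b\ge0$ and $O,O'$ belong to a
countable base of open sets, with $T^a|_O$ and $T^b|_{O'}$ diffeomorphisms onto
their images. Take as targets at $z$ the sequences $\phi^{-1}B(\phi z,r_n)$ with
$r_n\to0$. They include the balls around $z$. Composition with $T$ is a
bijection from the germs of such maps at $Tz$ to those at $z$,
so~\eqref{cov} holds. Every target consists eventually of balls for one of
countably many smooth metrics, obtained by extending local pull-backs of the
given one. So (T1) follows from the density theorem for Riemannian
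balls~\cite[2.8--2.9]{Fe}. After countably many null sets are discarded, the
hypothesis holds for this target system.
\end{proof}

\section{Conformal maps}\label{conformal}

For conformal maps in dimension one or two, one metric is enough. A measure has
{\it exact dimension} $s$ if $\log\mu(B(z,r))/\log r\to s$ for a.e.~$z$. We need
an estimate on annuli; for related ones see~\cite{PUZ,BS}.

\begin{lemma}\label{annuli}
Let $\mu$ be a probability measure on $\RR^2$ of exact dimension $s>0$, let
$0<\beta<1$, and put $\An(z,r)=\{x:||x-z|-r|\le r^{1+\beta}\}$. Then
$\mu(\An(z,r))=o(\mu(B(z,r)))$ as $r\to0$, for a.e.~$z$.
\end{lemma}

\begin{proof}
Let $\e=\beta s/50$, and let $E$ be the set of $x$ such that
$r^{s+\e}\le\mu(B(x,r))\le r^{s-\e}$ for all $r\le r_0$. These sets exhaust
$\mu$ as $r_0\to0$. For a small $\delta=2^{-j}$, call $z\in E$ {\it bad} if
$\mu(E\cap\An(z,r))>\delta^{s+2\e}$ for some $r\in[\delta,2\delta]$.

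Take two such annuli with $|z-z'|\ge\delta^{1+\beta/2}$. On their intersection
the affine function $|x-z|^2-|x-z'|^2$ varies by $O(\delta^{2+\beta})$. So the
intersection lies in a strip of width $O(\delta^{1+\beta/2})$, and hence in two
discs of radius $O(\delta^{1+\beta/4})$. It meets $E$ in measure
$O(\delta^{(1+\beta/4)(s-\e)})$.

Let $x\in E$ and $m=\lceil\delta^{-4\e}\rceil$. If $B(x,\delta)$ contained $m$
bad points at mutual distances at least $\delta^{1+\beta/2}$, then
\[
(5\delta)^{s-\e}\ge\mu(B(x,5\delta))\ge
m\delta^{s+2\e}-O\big(m^2\delta^{(1+\beta/4)(s-\e)}\big)\ge\tfrac12\delta^{s-2\e},
\]
which is false for small $\delta$. So the bad points of $B(x,\delta)$ lie in
$m$ discs of radius $\delta^{1+\beta/2}$ centered in $E$. Since $E$ is covered
by $O(\delta^{-s-\e})$ discs $B(x,\delta)$ with $x\in E$, the bad points lie in
a set of measure $O(\delta^{\beta s/2-7\e})$. This is summable in $j$. By the
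Borel--Cantelli lemma, $\mu(E\cap\An(z,r))=o(\mu(B(z,r)))$ for a.e.~$z\in E$.
The density theorem gives
$\mu(\An(z,r)\setminus E)=o(\mu(B(z,r)\cup\An(z,r)))$, and the lemma follows.
\end{proof}

\begin{theorem}
Theorems~\ref{main} and~\ref{coh} hold with ordinary balls as targets in the
following cases:
\begin{enumerate}
\item $X$ is a subset of $\RR$ or $\RR^2$, $T$ is a conformal $C^{1+\alpha}$
local diffeomorphism near a.e.~point, and $\mu$ has positive exact dimension;
\item $T$ is a rational map of the Riemann sphere and $\mu$ is any ergodic
measure of positive entropy. Here $T$ is automatically non-invertible.
\end{enumerate}
\end{theorem}

\begin{proof}
Property (T1) is the density theorem. In case (1), $TB(z,r)$ lies between two
balls around $Tz$ with radii $|T'(z)|r+O(r^{1+\alpha})$. Lemma~\ref{annuli}
with $\beta<\min(\alpha,1)$ gives~\eqref{cov}.

In case (2), by Ma\~n\'e~\cite{Ma} (see also~\cite[Chapter 11]{PU}), $\mu$ has
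exact dimension $h_\mu/\int\log|T'|\,d\mu>0$, and $h_\mu=-\int\log g_1\,d\mu$.
In a conformal chart a spherical disc lies between concentric Euclidean discs
with radii $cr+O(r^2)$. By Lemma~\ref{annuli} they are equivalent, and we are
back in case (1).
\end{proof}

\section{Three examples}\label{examples}

One might hope that every induced map has the statistics of the original
system, at least in positive entropy. This is false in each of the three ways
left open by Theorem~\ref{main}.

\begin{theorem}\label{sharp}
There are shifts $T$ of positive entropy, on countable alphabets of finite
entropy and with $F=T^2$ ergodic, having each of the following properties.
\begin{enumerate}
\item The shift is two-sided. At a.e.~point $F$ has exponential return time
statistics and $T$ does not.
\item The shift is one-sided. At a.e.~point $T$ has exponential return time
statistics and $F$ does not.
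\item The shift is one-sided. At a.e.~point $T$ and $F$ have continuous return
time statistics $f_1$ and $f_2$, and $f_1\ne f_2$.
\end{enumerate}
\end{theorem}

Each process will be defined together with a random environment $\omega$. We
identify a word $w$ with its cylinder, and write $P_w(i)$ for the probability,
given $\omega$, that $w$ occurs at the site $i$.

\begin{lemma}\label{stein}
Let $\gamma<1$, and let $\W_n$ be sets of words of length $n$ such that
$P_w(i)\le\gamma^n$ for $w\in\W_n$, and
$\sum_{w\in\W_n}\mu(w\cap T^{-l}w)\le\gamma^n$ for all $l\ge1$. Then for a.e.~$z$
the following holds. Let $w\in\W_n$, $n\to\infty$, be subwords of $z$ covering
the site $0$, let $d\in\{1,2\}$, $t>0$ and $L=\lfloor t/\mu(w)\rfloor$. If,
given $\omega$, the events $E_i=\{w\text{ occurs at }di\}$ have a range of
dependence $r=e^{o(n)}$, then
\[
\PP(\text{none of }E_1,\dots,E_L)=\EE\exp\Big(-\sum_{i=1}^LP_w(di)\Big)+o(1).
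\]
\end{lemma}

\begin{proof}
By~\cite[Theorem 1]{AGG}, if each $E_i$ is independent of the family
$\{E_{i'}:|i-i'|>r\}$, then the probability that none occurs differs from
$\exp(-\sum\PP(E_i))$ by at most
\[
\sum_{|i-i'|\le r}\PP(E_i)\PP(E_{i'})+\sum_{0<|i-i'|\le r}\PP(E_i\cap E_{i'}).
\]
Apply this given $\omega$ and integrate. The error is at most
\[
t(2r+1)\gamma^n+2t\sum_{1\le l\le2r}\mu_w(T^{-l}w).
\]
By Markov's inequality, the words of $\W_n$ with
$\sum_{1\le l\le\gamma^{-n/3}}\mu_w(T^{-l}w)>\gamma^{n/3}$ have total measure
at most $\gamma^{n/3}$. Since $\sum n\gamma^{n/3}<\infty$, for a.e.~$z$ only
finitely many of them cover the site $0$.
\end{proof}

\subsection{An invertible example}
\begin{proof}[Proof of Theorem~\ref{sharp} {\rm(1)}]
The idea is to correlate what happens at even sites with what happens at odd
sites, while keeping each of the two independent within itself.

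{\it Construction.} We define random words of odd length $\ell_j$, called
$j$-blocks. A $0$-block is a fair bit. For $j\ge1$ let $q=q_j=2^{j+3}$. Choose
an odd $m=m_j$ so large that $\log m$ exceeds $q_j$, $\ell_{j-1}$ and the
reciprocal of the probability of every possible $(j-1)$-block.

A $j$-block is made of cells of length $\ell_{j-1}$. The {\it data cells}
contain independent $(j-1)$-blocks. Every other cell is filled with one
repeated letter {\it of level $j$}: a blank, a separator, or a check letter
$(i,b)$ with $1\le i\le q$ and sign $b=\pm$. Different levels use different
letters, and bits have level $0$. The cells are arranged as follows.
\begin{itemize}
\item A {\it line} is $m+1$ blank cells followed by $q$ fields. The $i$-th
{\it field} is $m$ data cells followed by a check cell $(i,b)$.
\item A {\it run} is $m^2$ lines followed by a separator cell.
\item A $j$-block is a fixed odd number of runs, between $\exp(m^{3/2})$ and
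$2\exp(m^{3/2})$.
\end{itemize}
Lines have even length, and runs have odd length $m^{3+o(1)}$.

The signs are chosen for $i=1,\dots,q$ in turn. Group the lines of the block
according to their content before the $i$-th check cell. In each group, listed
from left to right, toss a fair coin to pair either the members
$(1,2),(3,4),\dots$ or the members $(2,3),(4,5),\dots$. A pair is {\it linked}
if one of its lines lies in an even-numbered run and the other in an
odd-numbered run. The two lines of a linked pair get the same fair sign; apart
from this, all signs are fair and independent. By induction on $i$,
\begin{equation}\label{iid}
\text{the lines in the runs of a given parity are i.i.d.}
\end{equation}

Let $\omega$ be uniformly distributed in $\varprojlim\ZZ/\ell_j\ZZ$. It defines
nested partitions of $\ZZ$ into intervals of length $\ell_j$. The indices of the
cells containing a given site, at the different levels, are independent and
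uniform. At level $j$ the proportion of non-data cells is at most $2^{-j-2}$.
So almost surely any finite set of sites lies in a single data cell at all
high levels. As data cells of $j$-blocks are $(j-1)$-blocks, this defines a
stationary process, with law $\mu$.

The level of the letter at each site is determined by $\omega$. Given $\omega$,
the sites of level at most $j$ form independent $j$-blocks. In particular the
bits, which have positive density $2c$, are independent and fair, so the
entropy is positive. There are $2q_j+2$ letters of level $j$, so the alphabet
has finite entropy. Given $\omega$, the occurrences of a fixed word have a
finite range of dependence, and translation of $\omega$ by $2$ is ergodic. Hence
$T^2$ is ergodic.

{\it The map $T^2$.} Let $\W_n$ consist of the words of length $n$ with at
least $cn$ bits. The two inequalities in Lemma~\ref{stein} hold with
$\gamma=2^{-c}$; for the second, each bit of the later window has to equal an
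earlier one. Let $z$ be typical and let $w$ be a subword of large length $n$
covering $0$. Then $w\in\W_n$ by the ergodic theorem. Choose $j$ with
$\sqrt{m_j}\le n<\sqrt{m_{j+1}}$. A window of length $2\sqrt{m_{j+1}}+1$ contains
a letter of level $>j$ with probability $O(2^{-j})$, even given $\omega$ mod
$\ell_j$. A window of length $2m_j^2+1$ contains a separator of level $j$ with
probability $O(1/m_j)$. By Borel--Cantelli we may assume that $w$ has no letter
of level $>j$, that $z_0$ has level $<j$, and that $w$ has no separator of
level $j$ if $n\le m_j^2$.

Let $r$ be the length of a run of level $j$ if $n\le m_j^2$, and let $r=\ell_j$
otherwise. Then $r$ is odd and $r=e^{o(n)}$. We claim that, given $\omega$, the
occurrences of $w$ at even sites have range of dependence at most $n+r$. If
$n>m_j^2$, this is the independence of the $j$-blocks. If $w$ has no letter of
level $j$, it is the independence of the $(j-1)$-blocks. In the remaining case
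$w$ contains a blank or a check letter of level $j$ next to a letter of lower
level. This fixes its position relative to the lines. Since $w$ cannot cross a
separator, in each $j$-block its occurrences at even sites are confined to the
runs of one parity. The claim follows from~\eqref{iid}.

Write $P_w(i)=P^0_w(i)\chi(i)$. Here $P_w^0$ is computed for a concatenation of
independent $j$-blocks, and $\chi(i)$ indicates that the window at $i$ has no
site of level $>j$. The function $P_w^0$ has period $r$; let
$\bar P\le\gamma^n$ be its mean. Given $\omega$ mod $\ell_j$, the mean of
$\chi(i)$ is $1-o(1)$. So $\mu(w)=(1-o(1))\bar P$ and, as $r$ is odd,
$\sum_{i\le L}P_w(2i)\to t$ in $L^1$. By Lemma~\ref{stein} and~\eqref{hts},
$T^2$ has exponential statistics at $z$.

{\it The map $T$.} With probability at least $1/3$, independently for different
$j$, the site $0$ lies in one of the first $q_j/2-1$ fields of its line of level
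$j$. So for a.e.~$z$ this happens for infinitely many $j$. For such a large $j$,
let $-k$ run through the blanks of that line. Then $k$ runs through a stretch of
the same line as long as a field. So we can choose $k$ such that
$w=[z_{-k}\dots z_k]$ begins in the blanks and ends in a check cell, say
$(i,b)$. Let $v$ be the content of the line before this cell. The occurrences
of $w$ correspond to the lines which begin with $v$ and have $i$-th sign $b$.

The probability that a line begins with $v$ lies between $\exp(-m^{1+o(1)})$ and
$2^{-m}$. So $L=\lfloor2/\mu(w)\rfloor$ is much larger than a run and much
smaller than $\ell_j$. With probability $1-o(1)$, the $L$ positions available
to $w$ lie in a single $j$-block; condition on such an $\omega$. Among the
corresponding lines let $N=N_0+N_1$ begin with $v$, where $N_0$ lie in even runs
and $N_1$ in odd runs. Let $J$ be the number of linked pairs among these $N$
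lines at stage $i$. The probability that $w$ does not occur is $\EE2^{J-N}$.

By~\eqref{iid}, $N_0$ and $N_1$ are binomial with means $2+o(1)$. Given the
contents of all lines before the $i$-th field, $N$ is binomial with parameters
$N'$ and $p$, where $p\le2^{-m}$ is not random. By Jensen's inequality,
\[
\EE2^{-N}=\EE(1-p/2)^{N'}\ge(1-p/2)^{\EE N/p}=e^{-2}+o(1).
\]
The event $\{N_0\ge1,\ N_1\ge1,\ N\le20\}$ has probability at least
$1-2e^{-2}-\frac15-o(1)>\frac12$. On it, two consecutive members of the group
lie in runs of opposite parity, and the coin pairs them with probability
$\frac12$. Hence $\PP(J\ge1,N\le20)\ge\frac14$, and
\[
\mu\big(\tau_w>2/\mu(w)\big)\ge e^{-2}+2^{-22}-o(1).
\]
By~\eqref{hts}, the statistics of $T$ at $z$ is not exponential.
\end{proof}

\subsection{Two non-invertible examples}
\begin{proof}[Proof of Theorem~\ref{sharp} {\rm(2)} and {\rm(3)}]
The letters are triples $(a,c,s)$ of integers with $a\ge1$, $1\le c\le a^4$ and
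$s=\pm1$. The pairs $(a_i,c_i)$ are i.i.d., with $\EE\log a_i<\infty$ and $c_i$
uniform given $a_i$. The environment is independent of them. It consists of
independent stationary Markov chains $\zeta_{a,c}$ on $\{\pm1\}$, where
$\zeta_{a,c}$ changes sign at each step except with probability $e^{-a}$. Given
all this, the $s_i$ are independent with
\[
\PP(s_i=s)=\tfrac12\big(1+s\,b(a_i)\,\zeta_{a_i,c_i}(i)\big),
\qquad0<b(a)\le b:=\tfrac1{100}.
\]
The law of $a_i$ and the function $b(\cdot)$ are specified below. The process is
a factor of a product of mixing processes, so $T^2$ is ergodic. Given the
environment, the letters are independent and no letter has probability above
$0.51$. So Lemma~\ref{stein} applies to all words with $\gamma=0.51$, and the
entropy $h$ satisfies $0.6<h<\infty$.

Let $z=(a_l,c_l,s_l)_{l\ge0}$ be typical, $w=[z_0\dots z_{n-1}]$ and
$L=\lfloor t/\mu(w)\rfloor$. By the Shannon--McMillan--Breiman theorem,
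$L=e^{(h+o(1))n}$. Call $l<n$ {\it slow} if $a_l>n/10$. The probability that two
slow indices share the same $(a,c)$ is $O(n^{-2})$, so eventually this does not
happen. Then $P_w(i)=\mu(w)\lambda'(i)\lambda(i)$, where
\[
\lambda(i)=\prod_{l\text{ slow}}\big(1+s_l\,b(a_l)\,\zeta_{a_l,c_l}(i+l)\big),
\]
and $\lambda'$ is the product over the other indices divided by its mean. The
processes $\lambda$ and $\lambda'$ are independent and have mean one, with
$\lambda\le e^{n/100}$ and $\lambda'\le e^{n/40}$. The at most $n$ chains in
$\lambda'$ have second eigenvalue of modulus at most $1-2e^{-n/10}$. So the
covariances of $\lambda'$ at lags above $e^{n/5}$ are less than $e^{-n}$ in
modulus. The second moment of $\frac1L\sum_{i\le L}(\lambda'(di)-1)\lambda(di)$
is therefore at most $e^{n/50}(3e^{n/4}/L+e^{-n})\to0$. By Lemma~\ref{stein},
for $d=1,2$ the probability that $T^d$ does not hit $w$ in $L$ steps is
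\begin{equation}\label{mix}
\EE e^{-t\bar\lambda_d}+o(1),\qquad\text{where }
\bar\lambda_d=\frac1L\sum_{i=1}^L\lambda(di).
\end{equation}

For (2), take $b(a)=b$ and $\PP(a_i\ge u)=\log2/(u\log(u+1))$. The probability
that there are two slow indices for some $n\in[2^k,2^{k+1}]$ is $O(k^{-2})$. So
eventually there is at most one. Its chain fails to alternate at a given step
with probability less than $e^{-n/10}$. Hence $\bar\lambda_1\to1$ in $L^1$, and
$T$ has exponential statistics. By the second Borel--Cantelli lemma,
$a_{n-1}>2hn$ for infinitely many $n$. For these $n$, with probability tending
to one, the slow chain alternates at all the times involved. Then
$\bar\lambda_2=1\pm b$ with equal probabilities. So for $T^2$ the
quantity~\eqref{mix} tends to $e^{-t}\cosh(bt)\ne e^{-t}$ along a subsequence.

For (3), take $b(a)=ba^{-1/4}$ and $\PP(a_i\ge u)=u^{-1/2}$. For a.e.~$z$ and
all $\kappa>0$,
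\begin{equation}\label{var}
\sum_{l<n,\ a_l>\kappa n}b(a_l)^2\longrightarrow\frac{b^2}{2\kappa}.
\end{equation}
Indeed, the mean has this limit, and both the terms and the variance are
$O(n^{-1/2})$, so Bernstein's inequality and Borel--Cantelli apply.

Fix a small $\delta>0$. Write $\lambda=\lambda_1\lambda_2\lambda_3$, according to
whether $a_l/n$ is below, in, or above $[h-\delta,h+\delta]$. These factors are
independent and have mean one. By~\eqref{var} their second moments are bounded,
and $\lambda_2$ has variance $O(\delta)$. The covariance of $\lambda_1$ at lag
$u$ is
\[
\prod_l\big(1+b(a_l)^2(2e^{-a_l}-1)^{u}\big)-1,
\]
which tends to $0$ uniformly for $u\ge e^{(h-\delta/2)n}$. So replacing
$\lambda$ by $\lambda_3$ changes $\bar\lambda_d$ by $O(\sqrt\delta)+o(1)$ in
$L^2$.

With probability tending to one, all chains in $\lambda_3$ alternate at all the
times involved. Then $\lambda_3(i)=\prod_l(1+(-1)^ib(a_l)\xi_l)$, with
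independent fair signs $\xi_l$. By~\eqref{var} and the central limit theorem,
its values at even and at odd times converge jointly in law to
$\exp(\pm\sigma_\delta G-\sigma_\delta^2/2)$, where $G$ is standard normal and
$\sigma_\delta^2=b^2/(2h+2\delta)$. Let $\delta\to0$ and put $\sigma=\sigma_0$.
Then $\bar\lambda_d$ converges in law to $\Lambda_d$, where
\[
\Lambda_1=e^{-\sigma^2/2}\cosh(\sigma G),\qquad\Lambda_2=e^{\sigma G-\sigma^2/2}.
\]
By~\eqref{mix} and~\eqref{hts}, $T^d$ has the continuous statistics
$f_d(t)=\EE[\Lambda_de^{-t\Lambda_d}]$ at a.e.~point. The laws of $\Lambda_1$
and $\Lambda_2$ differ, so $f_1\ne f_2$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AGG} R.~Arratia, L.~Goldstein and L.~Gordon,
{\it Two moments suffice for Poisson approximations: the Chen--Stein method},
Ann. Probab. {\bf 17} (1989), 9--25.

\bibitem{BF} D.~Bansard-Tresse and J.~M.~Freitas,
{\it Inducing techniques for quantitative recurrence and applications to
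Misiurewicz maps and doubly intermittent maps}, arXiv:2303.17320.

\bibitem{BSTV} H.~Bruin, B.~Saussol, S.~Troubetzkoy and S.~Vaienti,
{\it Return time statistics via inducing},
Ergodic Theory Dynam. Systems {\bf 23} (2003), 991--1013; arXiv:math/0010225.

\bibitem{BT} H.~Bruin and M.~Todd,
{\it Return time statistics of invariant measures for interval maps with
positive Lyapunov exponent}, Stoch. Dyn. {\bf 9} (2009), 81--100; arXiv:0708.0379.

\bibitem{BV} H.~Bruin and S.~Vaienti,
{\it Return time statistics for unimodal maps}, Fund. Math. {\bf 176} (2003), 77--94.

\bibitem{BS} Z.~Buczolich and S.~Seuret,
{\it Measures, annuli and dimensions}, arXiv:2111.09379.

\bibitem{CC} J.-R.~Chazottes and P.~Collet,
{\it Poisson approximation for the number of visits to balls in non-uniformly
hyperbolic dynamical systems}, Ergodic Theory Dynam. Systems {\bf 33} (2013), 49--80.

\bibitem{DL} T.~Downarowicz and Y.~Lacroix,
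{\it The law of series}, Ergodic Theory Dynam. Systems {\bf 31} (2011), 351--367.

\bibitem{Fe} H.~Federer, {\it Geometric Measure Theory}, Springer, 1969.

\bibitem{FFTV} A.~C.~M.~Freitas, J.~M.~Freitas, M.~Todd and S.~Vaienti,
{\it Rare events for the Manneville--Pomeau map},
Stochastic Process. Appl. {\bf 126} (2016), 3463--3479.

\bibitem{HLV} N.~Haydn, Y.~Lacroix and S.~Vaienti,
{\it Hitting and return times in ergodic dynamical systems},
Ann. Probab. {\bf 33} (2005), 2043--2050.

\bibitem{HW} N.~Haydn and K.~Wasilewska,
{\it Limiting distribution and error terms for the number of visits to balls in
non-uniformly hyperbolic dynamical systems}, arXiv:1402.2990.

\bibitem{HWZ} N.~Haydn, N.~Winterberg and R.~Zweim\"uller,
{\it Return-time statistics, hitting-time statistics and inducing}, in Ergodic
Theory, Open Dynamics, and Coherent Structures, Springer, 2014, 217--227.

\bibitem{Ka} O.~Kallenberg,
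{\it Limits of compound and thinned point processes},
J. Appl. Probab. {\bf 12} (1975), 269--278.

\bibitem{Ma} R.~Ma\~n\'e,
{\it The Hausdorff dimension of invariant probabilities of rational maps},
Lecture Notes in Math. {\bf 1331}, Springer, 1988, 86--117.

\bibitem{PUZ} {\L}.~Pawelec, M.~Urba\'nski and A.~Zdunik,
{\it Thin annuli property and exponential distribution of return times for
Weakly Markov systems}, arXiv:1605.06917.

\bibitem{PS} F.~P\`ene and B.~Saussol,
{\it Poisson law for some non-uniformly hyperbolic dynamical systems with
polynomial rate of mixing}, Ergodic Theory Dynam. Systems {\bf 36} (2016), 2602--2626.

\bibitem{Pi} V.~Pinheiro, {\it Lift and synchronization}, arXiv:1808.03375.

\bibitem{PU} F.~Przytycki and M.~Urba\'nski,
{\it Conformal Fractals: Ergodic Theory Methods}, Cambridge University Press, 2010.

\bibitem{Zw1} R.~Zweim\"uller,
{\it Hitting-time limits for some exceptional rare events of ergodic maps},
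arXiv:1710.02830.

\bibitem{Zw2} R.~Zweim\"uller,
{\it Hitting times and positions in rare events}, arXiv:1810.10381.

\end{thebibliography}
\end{document}
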